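\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[colorlinks,linktocpage=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\del}{\partial}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\clo}{\mathrm{clo}}
\newcommand{\opp}{\mathrm{op}}
\newcommand{\IO}{I\Omega^G}
\newcommand{\IOd}{I\Omega^G_{\mathrm{dR}}}
\newcommand{\hIO}{\widehat{I\Omega^G_{\mathrm{dR}}}}
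\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Thom}{Th}

\begin{document}

\title[The differential model for $I\Omega^G$: a short proof]{A short proof of the Yamashita--Yonekura theorem on the Anderson dual to bordism theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamashita and Yonekura proved that pairs consisting of an anomaly polynomial and a partition function form a differential extension of the Anderson dual to stable tangential $G$-bordism. We give a short proof of this theorem, in its full generality, which uses bordism groups in place of Picard groupoids. The main observation is that a partition function becomes an ordinary bordism invariant over the disjoint union of all the manifolds on which it is defined.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

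In this paper, we give a short proof of the main theorem of Yamashita and Yonekura \cite{YY}. It describes the Anderson dual $(\IO)^*$ to stable tangential $G$-bordism by the data which the partition function of an invertible quantum field theory is expected to supply. It thereby supports the classification of such theories conjectured by Freed and Hopkins \cite[Conjecture 8.37]{FH}.

\subsection{A sketch of the main result}

Let $X$ be a manifold. An element of the group $(\hIO)^n(X)$ of \cite{YY} is a pair $(\omega,h)$. Here $\omega$ is a closed form of total degree $n$ on $X$ with coefficients in invariant polynomials, and $h$ is an $\R/\Z$-valued function on closed $(n-1)$-dimensional $G$-manifolds with a connection and a map to $X$. The change of $h$ across a bordism must equal the integral of $\omega$. Dividing by the pairs which come from forms of degree $n-1$ gives a group $(\IOd)^n(X)$.

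\begin{thm}[{\cite[Theorem 1.9]{YY}; see Theorem \ref{thm_main} for the full statement}]
On pairs of manifolds, $(\IOd)^*$ is naturally isomorphic to $(\IO)^*$, and $(\hIO)^*$ is a differential extension of it with $S^1$-integration.
\end{thm}

The obstacle is that $h$ is not a bordism invariant. To remove it, let $Z$ be the disjoint union of \emph{all} the manifolds on which $h$ is defined. It carries a tautological connection and a tautological map to $X$. Since $\dim Z=n-1$, the $n$-form obtained from $\omega$ vanishes on everything which maps to $Z$. The proof then has two steps.
\begin{itemize}
\item The function $h$ is a homomorphism on the $(n-1)$-th bordism group of $Z$, and the integral of $\omega$ is a homomorphism on the $n$-th bordism group of $X\times BG$ relative to $Z$. This is Stokes' theorem (Proposition \ref{prop_key}).
\item Two such homomorphisms determine a class in the Anderson dual. This is a Mayer--Vietoris sequence (Lemma \ref{lem_pair}).
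\end{itemize}

\subsection{Relation to earlier work}

The model and the theorem are due to Yamashita and Yonekura. Their proof \cite[Subsection 4.2]{YY} rests on two categorical results. One is the description of Anderson duality by functors of Picard groupoids, due to Hopkins and Singer \cite[Corollary B.17]{HS}. The other is a Pontryagin--Thom theorem in the form of an equivalence of symmetric monoidal categories \cite[Lemma 3.10]{YY}. Picard groupoids also underlie Yamashita's generalization to other homology theories \cite{Yam} and the twisted version of Han and Li \cite{HL}.

We use neither result. The first is replaced by Lemma \ref{lem_pair}, which is proved in a few lines from the definition of the Anderson dual. The second is replaced by the classical Pontryagin--Thom isomorphism of \emph{groups}. No bordism category is constructed, and no compatibility with composition, associativity or symmetry has to be checked. The statement on $S^1$-integration is deduced in \cite{YY} from a theory of differential pushforwards, with the remark that the bounding framing of the circle should also give a direct proof. We follow that remark, and the statement becomes a case of the naturality of Lemma \ref{lem_pair}.

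Both of our steps have precedents. Describing a cohomology class by a compatible pair of homomorphisms is the method of Morgan and Sullivan \cite{MS}; see also Simons--Sullivan \cite{SS}, and Hu \cite{Hu} for general Anderson duals. These works use periods with coefficients in $\Q$ and $\Q/\Z$, under finiteness assumptions. Lemma \ref{lem_pair} is a variant in which the coefficient sequence is replaced by another cofiber sequence, and it needs no finiteness. Real characteristic numbers of manifolds whose boundary has an additional structure go back to Conner and Floyd \cite{CF}. The vanishing of an $n$-form on $(n-1)$-dimensional objects is a familiar device from the theory of differential characters \cite{CS}.

\subsection{The structure of the paper}

Section \ref{sec_prelim} contains the topological preliminaries, including Lemma \ref{lem_pair}. Section \ref{sec_cycles} recalls differential cycles and introduces $Z$. Section \ref{sec_model} recalls the model and proves the theorem. Besides basic stable homotopy theory and differential topology, we quote only the theorems of Pontryagin--Thom, de Rham and Chern--Weil. We take definitions from \cite{YY}, but no results.

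\subsection{Notations and conventions}

\begin{itemize}
\item Manifolds may have corners. In a \emph{pair of manifolds} $(X,Y)$, the subset $Y$ is closed and is an embedded submanifold. Neither has to be compact.
\item $G=\{G_d,s_d,\rho_d\}_{d\ge0}$ is any sequence of compact Lie groups with homomorphisms $s_d\colon G_d\to G_{d+1}$ and $\rho_d\colon G_d\to\mathrm{O}(d)$ such that $\rho_{d+1}s_d=1\oplus\rho_d$.
\item Boundaries receive their structures by placing the outward normal first. Suspension coordinates and circle factors are written on the left.
\item The homotopy fiber of $\delta\colon A\to B$ consists of a point $a$ and a path from the base point to $\delta(a)$. Connecting maps are induced by the inclusion of the loops in $B$. This fixes the sign of the map $p$ in \eqref{eq_exact}.
\item For a graded vector space $N^\bullet$, elements of $\Omega^n(X,Y;N^\bullet)$ are forms of total degree $n$ which locally take values in a finite-dimensional subspace and whose pullback to $Y$ is zero.
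\end{itemize}

\section{Preliminaries}\label{sec_prelim}

\subsection{The Anderson duals}

Let $H$ and $J$ be the spectra with $H^n(E)=\Hom(\pi_nE,\R)$ and $J^n(E)=\Hom(\pi_nE,\R/\Z)$ for all spectra $E$. By definition, $I\Z$ is the homotopy fiber of the reduction map $H\to J$. Hence there is an exact sequence
\begin{multline}\label{eq_exact}
\Hom(\pi_{n-1}E,\R)\to\Hom(\pi_{n-1}E,\R/\Z)\xrightarrow{\ p\ }I\Z^n(E)\\
\xrightarrow{\ \ch'\ }\Hom(\pi_nE,\R)\to\Hom(\pi_nE,\R/\Z).
\end{multline}
The first map has cokernel $\Ext(\pi_{n-1}E,\Z)$, and the last has kernel $\Hom(\pi_nE,\Z)$.

Let $\delta\colon A\to B$ be a map of spectra, with homotopy fiber $j\colon E\to A$ and connecting homomorphism $\iota\colon\pi_nB\to\pi_{n-1}E$. We call two homomorphisms
\[
\varphi\colon\pi_nA\to\R,\qquad\chi\colon\pi_nB\to\R/\Z
\]
a \emph{compatible pair} if $\varphi\equiv\chi\delta_*\pmod\Z$.

\begin{lem}\label{lem_pair}
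Assume that $\delta_*\colon\pi_{n-1}A\to\pi_{n-1}B$ is injective. Then there is a homomorphism
\[
\{\text{compatible pairs}\}\to I\Z^n(E),\qquad(\varphi,\chi)\mapsto\langle\varphi,\chi\rangle.
\]
It is natural for commutative squares between such maps $\delta$, commutes with suspension, and has the following properties.
\begin{enumerate}
\item $\ch'\langle\varphi,\chi\rangle=\varphi j_*$.
\item $\langle\lambda\delta_*,\lambda\bmod\Z\rangle=0$ for every $\lambda\colon\pi_nB\to\R$.
\item $\langle0,k\iota\rangle=p(k)$ for every $k\colon\pi_{n-1}E\to\R/\Z$.
\item If $x\in I\Z^n(E)$ and $\varphi\colon\pi_nA\to\R$ satisfy $\ch'(x)=\varphi j_*$, then $x=\langle\varphi,\chi\rangle$ for some $\chi$.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism of arrows $(A\to B)\to(\Sigma^nH\to\Sigma^nJ)$ means a square together with a homotopy which makes it commute. These morphisms form the homotopy pullback of function spectra
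\[
D=\mathrm{Map}(A,\Sigma^nH)\times^h_{\mathrm{Map}(A,\Sigma^nJ)}\mathrm{Map}(B,\Sigma^nJ).
\]
On $\pi_1$, the right-hand map to $\mathrm{Map}(A,\Sigma^nJ)$ is
\[
\Hom(\pi_{n-1}B,\R/\Z)\to\Hom(\pi_{n-1}A,\R/\Z).
\]
This is surjective, by the assumption and the divisibility of $\R/\Z$. So the Mayer--Vietoris sequence identifies $\pi_0D$ with the group of compatible pairs. A morphism of arrows induces a map $E\to\Sigma^nI\Z$ of homotopy fibers, and we let $\langle\varphi,\chi\rangle$ be its class. This construction is additive and natural, commutes with suspension, and satisfies (1).

The pair in (2) is represented by a morphism which factors through the identity arrow of $\Sigma^nH$. That arrow has contractible fiber, so (2) holds. The pair in (3) is represented by the composite
\[
(A\to B)\longrightarrow(*\to\Sigma E)\xrightarrow{\ \Sigma k\ }(*\to\Sigma^nJ)\longrightarrow(\Sigma^nH\to\Sigma^nJ),
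\]
where the first morphism comes from continuing the fiber sequence and is the identity on fibers. On fibers the composite is $E\xrightarrow{k}\Sigma^{n-1}J\to\Sigma^nI\Z$, which is $p(k)$.

In (4), $\varphi j_*$ is integer-valued by \eqref{eq_exact}. So $\varphi\bmod\Z$ factors through $\im\delta_*$, and by divisibility it extends to some $\chi'$ on $\pi_nB$. By (1) and \eqref{eq_exact} we have $x-\langle\varphi,\chi'\rangle=p(k)$ for some $k$. By (3) we can take $\chi=\chi'+k\iota$.
\end{proof}

\subsection{Generalized differential cohomology theories}

We use the axioms of Bunke and Schick \cite{BS}, in the form adopted in \cite[Subsection 2.2]{YY}. Let $K^*$ be a cohomology theory with a transformation $\ch\colon K^*\to H^*(-;N^\bullet)$.

Let $\sigma$ be the element $(0,1)$ of
\[
\pi_1^{\mathrm{st}}(S^1_+)=\pi_1^{\mathrm{st}}(S^0)\oplus\pi_1^{\mathrm{st}}(S^1)=\Z/2\oplus\Z.
\]
It is represented by the identity map of the circle with its bounding framing. The reflection $t\colon S^1\to S^1$ satisfies $t_*\sigma=-\sigma$. Pullback along $\sigma\wedge\id$, followed by desuspension, is the integration $\int\colon K^{*+1}(S^1\times X)\to K^*(X)$. On forms, integration along $S^1$ is normalized by $\int\tau\wedge\beta=\beta$, where $\beta$ is a form on $X$ and $\tau$ is a $1$-form on $S^1$ of integral one.

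\begin{defn}\label{def_ext}
A \emph{differential extension} of $(K^*,\ch)$ is a contravariant functor $\widehat K^*$ from manifolds to graded abelian groups, with natural transformations
\[
R\colon\widehat K^*\to\Omega^*_\clo(-;N^\bullet),\quad I\colon\widehat K^*\to K^*,\quad a\colon\Omega^{*-1}(-;N^\bullet)/\im d\to\widehat K^*,
\]
such that $Ra=d$, the form $R(x)$ represents $\ch(I(x))$, and the sequence
\begin{equation}\label{eq_axiom}
K^{*-1}(X)\xrightarrow{\ch}\Omega^{*-1}(X;N^\bullet)/\im d\xrightarrow{a}\widehat K^*(X)\xrightarrow{I}K^*(X)\to0
\end{equation}
is exact. An \emph{$S^1$-integration} is a natural map $\int\colon\widehat K^{*+1}(S^1\times X)\to\widehat K^*(X)$ which commutes with $R$, $I$ and $a$, and satisfies $\int(t\times\id)^*=-\int$ and $\int\pr_X^*=0$.
\end{defn}

\begin{rem}\label{rem_sign}
Commutation with the degree one map $a$ is meant in the graded sense, $\int a=-a\int$. The sign is not displayed in \cite{YY}, but it is forced by $Ra=d$ and $\int d=-d\int$. It disappears if every integration map is multiplied by $(-1)^m$ on elements of degree $m$.
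\end{rem}

\subsection{Bordism of manifolds with corners}

A \emph{$\langle k\rangle$-manifold} is a manifold with corners whose boundary is the union of faces $\del_0,\dots,\del_{k-1}$, possibly empty, such that a point of depth $r$ lies on exactly $r$ of them.

Let $BG=\operatorname{hocolim}_dBG_d$, and let $\xi$ be the stable bundle of virtual rank zero on $BG$ defined by the $\rho_d$. We also write $\xi$ for its pullback to any space $S$ over $BG$. Let $\Thom(S)$ be the Thom spectrum of $-\xi$, and let $\Thom(S,S')$ be the mapping cone of $\Thom(S')\to\Thom(S)$.

\begin{fact}[{Pontryagin--Thom; \cite[Chapter II]{Stong}, \cite[Section 3.1]{Laures}}]\label{fact_PT}
Let $b\colon(Z,Z')\to(S,S')$ be a map of pairs of spaces over $BG$.
\begin{enumerate}
\item $\pi_m\Thom(S,S')$ is the bordism group of compact $m$-manifolds $M$ with a map $u\colon(M,\del M)\to(S,S')$ and a stable isomorphism $u^*\xi\simeq TM$.
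\item $\pi_m$ of the mapping cone of $\Thom(Z,Z')\to\Thom(S,S')$ is the bordism group of compact $m$-dimensional $\langle2\rangle$-manifolds $W$ with maps
\[
u\colon(W,\del_1W)\to(S,S'),\qquad v\colon(\del_0W,\del\del_0W)\to(Z,Z')
\]
satisfying $u|_{\del_0W}=bv$, and with a stable isomorphism $u^*\xi\simeq TW$. A bordism between two of these is a compact $\langle3\rangle$-manifold $V$ with the same kind of data, whose face $\del_2V$ consists of the two given manifolds.
\end{enumerate}
Sums are given by disjoint union, and products with stable homotopy classes by cartesian products with framed manifolds. The maps in the exact sequence of the mapping cone are composition with $b$, the inclusion of manifolds with $\del_0=\varnothing$, and $W\mapsto\del_0W$.
\end{fact}

Statement (2) is the usual form of (1) for a triad. Apply (1) to $S$ relative to the double mapping cylinder $S'\cup(Z'\times[0,1])\cup Z$, and divide the boundary of a manifold along the transverse preimage of $Z'\times\{1/2\}$.

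For a pair of manifolds $(X,Y)$ we write from now on
\[
E=\Thom(X\times BG,Y\times BG)\simeq(X/Y)\wedge MTG.
\]
By definition, $\Omega^G_n(X,Y)=\pi_nE$ and $(\IO)^n(X,Y)=I\Z^n(E)$.

\section{Differential cycles and their lifts}\label{sec_cycles}

\subsection{Differential stable tangential $G$-cycles}

We recall the definitions of \cite[Section 3]{YY}. A \emph{differential $G$-structure} $g$ on an $m$-manifold $M$ consists of a principal $G_d$-bundle $P$ with a connection $\nabla$, and an isomorphism $\psi\colon P\times_{\rho_d}\R^d\simeq\underline{\R}^{d-m}\oplus TM$. It is taken up to stabilization along $s_d$. Its opposite $g_\opp$ is obtained by reflecting the last trivial coordinate.

An \emph{$m$-cycle} over $(X,Y)$ is a triple $(M,g,f)$, where $M$ is a compact $m$-manifold with boundary and $f\colon(M,\del M)\to(X,Y)$ is smooth. We often denote it just by $M$. The $m$-cycles form a group $\mathcal C_m(X,Y)$ under disjoint union, after dividing by isomorphisms, homotopies of $\psi$, and the relations $M\sqcup M_\opp\sim\varnothing$.

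A \emph{bordism} $W\colon M_-\to M_+$ is a compact $\langle2\rangle$-manifold with $\del_0W=M_-\sqcup M_+$, equipped with a differential $G$-structure and a smooth map $(W,\del_1W)\to(X,Y)$. On collars $[0,\epsilon)\times M_-$ and $(-\epsilon,0]\times M_+$ these data must be pulled back from $M_\pm$.

\subsection{Lifts to the union of all cycles}

Fix $n$ and $(X,Y)$. A \emph{family} is a disjoint union $Z$ of any set of $(n-1)$-cycles over $(X,Y)$, each with a chosen classifying map for its principal bundle. We write $P_Z$, $\nabla_Z$ and $f_Z$ for the bundle, the connection and the map to $X$. A family is \emph{complete} if every $(n-1)$-cycle is isomorphic to one of its summands. The isomorphism classes of cycles form a set, so every family is contained in a complete one. For $n\le0$ the space $Z$ is empty.

A family gives a map $(Z,\del Z)\to(X\times BG,Y\times BG)$. We put $E_Z=\Thom(Z,\del Z)$ and form the cofiber sequence
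\begin{equation}\label{eq_cofiber}
E_Z\xrightarrow{\ i\ }E\xrightarrow{\ j\ }A_Z\xrightarrow{\ \delta\ }\Sigma E_Z.
\end{equation}
We identify $\pi_n\Sigma E_Z$ with $\pi_{n-1}E_Z$. Then $E$ is the homotopy fiber of $\delta$, and the connecting homomorphism $\iota$ is $i_*$, as one sees by sliding along the cone coordinate of $A_Z$.

\begin{defn}
Let $M$ be a compact manifold with data $(P,\nabla,\psi,f)$ as above. A \emph{lift} of $M$ is a smooth map $v\colon M\to Z$ with $f=f_Zv$, together with an isomorphism $(P,\nabla)\simeq v^*(P_Z,\nabla_Z)$ after stabilization. We require $v$ to send the boundary of a cycle, or the face $\del_1$ of a bordism, into $\del Z$. No condition is placed on $\psi$.
\end{defn}

In this language Fact \ref{fact_PT} reads as follows.

\begin{lem}\label{lem_rep}
\begin{enumerate}
\item $\pi_mE$ is the group of $m$-cycles modulo bordisms, and $\pi_{n-1}E_Z$ is the group of lifted $(n-1)$-cycles $(M,v)$ modulo lifted bordisms. We have $i_*[M,v]=[M]$.
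\item A bordism $W\colon M_-\to M_+$ of $(n-1)$-cycles, with lifts $v_\pm$ of its two ends, defines a class $[W]\in\pi_nA_Z$ with
\[
\delta_*[W]=[M_+,v_+]-[M_-,v_-].
\]
Every class arises in this way. If $[W]=[W']$, then the differential $G$-structures and the maps to $X$ extend over a compact $\langle3\rangle$-manifold $V$ with $\del_2V=W_\opp\sqcup W'$, such that $\del_1V$ maps to $Y$ and $\del_0V$ has a lift.
\end{enumerate}
\end{lem}

\begin{proof}
A classifying map given on a union of faces extends over the whole manifold, uniquely up to homotopy relative to those faces. So the objects in the statement determine objects as in Fact \ref{fact_PT}.

Conversely, take a manifold or a bordism as in Fact \ref{fact_PT}, where in the case of a bordism the differential data are already given on its ends. Deform the map to $Z$, if there is one, to a smooth map, keeping the ends fixed, and pull back $(P_Z,\nabla_Z,f_Z)$. Make all data constant along collars of the faces on which they are now prescribed. Relative to these collars, approximate the map to $X$ by a smooth one, first on $\del_1$ as a map to $Y$ and then everywhere. Finally smooth the bundle and $\psi$, and extend the connection by a partition of unity.
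\end{proof}

In particular, if $Z$ is complete, then $i_*$ is surjective on $\pi_{n-1}$, so $\delta_*$ is injective on $\pi_{n-1}$. Thus \emph{Lemma \ref{lem_pair} applies to \eqref{eq_cofiber} whenever $Z$ is complete}.

\section{The model for the Anderson dual}\label{sec_model}

\subsection{The model}

Let $\R_{G_d}$ be the representation $\det\rho_d$, and let $\mathfrak g_d$ be the Lie algebra of $G_d$. Put
\[
N_G^\bullet=\varprojlim_d\,(\mathrm{Sym}^{\bullet/2}\mathfrak g_d^*\otimes\R_{G_d})^{G_d},
\]
which is zero in odd degrees. Let $\omega\in\Omega^m(X,Y;N_G^\bullet)$, and let $W$ be a manifold with data $(P,\nabla,\psi,f)$. Evaluating the coefficients of $f^*\omega$ on the curvature gives an $m$-form $\cw_\nabla(f^*\omega)$ with values in $P\times_{G_d}\R_{G_d}$. This construction commutes with $d$ and with pullbacks. The isomorphism $\psi$ identifies the coefficients with the orientation line of $W$, so for $W$ compact of dimension $m$ we can set
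\[
\cw(\omega)(W)=\int_W\cw_\nabla(f^*\omega).
\]

\begin{lem}\label{lem_deRham}
The map $\omega\mapsto\cw(\omega)$ induces an isomorphism
\[
\Omega^m_\clo(X,Y;N_G^\bullet)/\im d\;\simeq\;H^m(X,Y;N_G^\bullet)\;\simeq\;\Hom(\pi_mE,\R).
\]
\end{lem}

\begin{proof}
The first isomorphism is de Rham's theorem. It holds for any coefficient space, because the sheaves of forms are a fine resolution of the constant sheaf and forms on $Y$ extend to $X$.

Let $\R_w$ be the orientation system of $\xi$. By the rational Hurewicz theorem and the Thom isomorphism, taking fundamental classes gives $\pi_mE\otimes\R\simeq H_m((X,Y)\times BG;\R_w)$. By the K\"unneth formula, the dual of this space is $\bigoplus_qH^{m-q}(X,Y;H^q(BG;\R_w))$. Since we work over a field, $H^q(BG;\R_w)=\varprojlim_dH^q(BG_d;\R_w)$. The Chern--Weil map is an isomorphism for the identity component of $G_d$ \cite[Chapter 8]{Dupont}. Taking the part on which the finite group $\pi_0G_d$ acts by $\det\rho_d$, we get $H^q(BG;\R_w)=N_G^q$. Under these identifications, the value of the class of $\omega$ on a cycle $W$ is $\cw(\omega)(W)$.
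\end{proof}

We use this to regard $\ch'$ in \eqref{eq_exact} as a transformation $(\IO)^*\to H^*(-;N_G^\bullet)$.

\begin{defn}[{\cite[Subsection 4.1]{YY}}]\label{def_model}
The group $(\hIO)^n(X,Y)$ consists of the pairs $(\omega,h)$, where $\omega\in\Omega^n_\clo(X,Y;N_G^\bullet)$ and $h\colon\mathcal C_{n-1}(X,Y)\to\R/\Z$ is a homomorphism such that
\begin{equation}\label{eq_compat}
h(M_+)-h(M_-)\equiv\cw(\omega)(W)\pmod\Z
\end{equation}
for every bordism $W\colon M_-\to M_+$. Set $R(\omega,h)=\omega$, and set $a(\alpha)=(d\alpha,\cw(\alpha)\bmod\Z)$ for $\alpha\in\Omega^{n-1}(X,Y;N_G^\bullet)/\im d$. Let
\[
I\colon(\hIO)^n(X,Y)\to(\IOd)^n(X,Y):=(\hIO)^n(X,Y)/\im a
\]
be the quotient map. Define $\ch'(I(\omega,h))=\cw(\omega)$, and $p(k)=I(0,k)$ for $k\colon\Omega^G_{n-1}(X,Y)\to\R/\Z$.
\end{defn}

For a differential $G$-structure $g$ on $M$, identifying $TD^2$ with the last two trivial coordinates gives a structure on $D^2\times M$. Let $g_{S^1}$ be the induced structure on $S^1\times M$. It is the product of the bounding framing with $g$. For $(\omega,h)\in(\hIO)^{n+1}(S^1\times(X,Y))$, the integration of \cite{YY} is $\int(\omega,h)=(\int\omega,\int h)$, where
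\begin{equation}\label{eq_int}
\bigl({\textstyle\int}h\bigr)(M,g,f)=-h(S^1\times M,\,g_{S^1},\,\id\times f).
\end{equation}
That this pair lies in $(\hIO)^n(X,Y)$ will come out of the proof.

\subsection{The proof of the isomorphism $(\IOd)^*\simeq(\IO)^*$}

Let $Z$ be a complete family. An $n$-form on $Z$ is zero. Therefore, for any $\omega$ of total degree $n$,
\begin{equation}\label{eq_vanish}
\cw_\nabla(f^*\omega)=0\quad\text{on every manifold which has a lift.}
\end{equation}

\begin{prop}\label{prop_key}
Let $\omega\in\Omega^n_\clo(X,Y;N_G^\bullet)$.
\begin{enumerate}
\item The formula $\varphi_\omega[W]=\cw(\omega)(W)$ defines a homomorphism $\pi_nA_Z\to\R$, and $\varphi_\omega j_*=\cw(\omega)$.
\item The formula $\chi_h[M,v]=h(M)$ defines a bijection from the set of $h$ with $(\omega,h)\in(\hIO)^n(X,Y)$ to the set of homomorphisms $\chi\colon\pi_{n-1}E_Z\to\R/\Z$ compatible with $\varphi_\omega$.
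\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $V$ be as in Lemma \ref{lem_rep} (2). The closed form $\cw_\nabla(f^*\omega)$ on $V$ restricts to zero on $\del_1V$ because $\omega|_Y=0$, and on $\del_0V$ by \eqref{eq_vanish}. By Stokes' theorem its integrals over $W$ and $W'$ agree. So $\varphi_\omega$ is well defined, and the other two claims are clear.

(2) Suppose that $(\omega,h)$ is in the model. By \eqref{eq_compat} and \eqref{eq_vanish}, $h$ takes the same value on the two ends of a lifted bordism. So $\chi_h$ is a well-defined homomorphism, and \eqref{eq_compat} says that it is compatible with $\varphi_\omega$. It determines $h$, because every $(n-1)$-cycle has a lift.

Conversely, let $\chi$ be compatible with $\varphi_\omega$. For any bordism $W\colon M_-\to M_+$ and any lifts $v_\pm$ of its ends, we have
\[
\chi[M_+,v_+]-\chi[M_-,v_-]\equiv\cw(\omega)(W)\pmod\Z.
\]
For the cylinder $[0,1]\times M$ the integrand is pulled back from $M$, so it vanishes. Hence $h(M):=\chi[M,v]$ does not depend on the lift $v$, and it satisfies \eqref{eq_compat}. The class $[M,v]$ is additive under disjoint union, is unchanged by isomorphisms and by homotopies of $\psi$, and changes sign on passing to the opposite structure. So $h$ is a homomorphism on $\mathcal C_{n-1}(X,Y)$, and $\chi=\chi_h$.
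\end{proof}

We can now prove the theorem.

\begin{thm}[{Yamashita--Yonekura \cite[Subsection 4.2]{YY}}]\label{thm_main}
For all $n\in\Z$ there is an isomorphism $F\colon(\IOd)^n\simeq(\IO)^n$ of functors on pairs of manifolds, such that the following diagram commutes and has exact rows.
\begin{equation}\label{diag_main}
\vcenter{\xymatrix@C=18pt{
0\ar[r]&\Ext(\Omega^G_{n-1}(-),\Z)\ar[r]^-{p}\ar@{=}[d]&(\IOd)^n\ar[r]^-{\ch'}\ar[d]^{F}&\Hom(\Omega^G_n(-),\Z)\ar[r]\ar@{=}[d]&0\\
0\ar[r]&\Ext(\Omega^G_{n-1}(-),\Z)\ar[r]^-{p}&(\IO)^n\ar[r]^-{\ch'}&\Hom(\Omega^G_n(-),\Z)\ar[r]&0
}}
\end{equation}
Under this isomorphism, $(\hIO,R,I,a,\int)$ is a differential extension of $((\IO)^*,\ch')$ with $S^1$-integration. If every $\Omega^G_n(\pt)$ is finitely generated, then $\ch'$ is the Chern--Dold homomorphism.
\end{thm}

\begin{proof}[Proof, except for the $S^1$-integration]
Using Proposition \ref{prop_key} and Lemma \ref{lem_pair}, define a homomorphism
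\[
\widehat F_Z\colon(\hIO)^n(X,Y)\to I\Z^n(E),\qquad(\omega,h)\mapsto\langle\varphi_\omega,\chi_h\rangle.
\]

\emph{Naturality.} Let $q\colon(X,Y)\to(X',Y')$ be smooth, and let $Z'$ be a complete family over $(X',Y')$. Composing with $q$ makes $Z$ a family over $(X',Y')$, and $Z''=Z\sqcup Z'$ is complete. The inclusions of $Z$ and $Z'$ in $Z''$ induce maps of the sequences \eqref{eq_cofiber}. The naturality in Lemma \ref{lem_pair} gives $\widehat F_Zq^*=q^*\widehat F_{Z''}$ and $\widehat F_{Z'}=\widehat F_{Z''}$. Taking $q=\id$ shows that $\widehat F:=\widehat F_Z$ is independent of $Z$, and the general case shows that it is natural.

\emph{Construction of $F$.} Let $\alpha$ have degree $n-1$. By Stokes' theorem and \eqref{eq_vanish} for $d\alpha$, the formula $\lambda[M,v]=\cw(\alpha)(M)$ defines a homomorphism $\pi_{n-1}E_Z\to\R$. Stokes' theorem also gives $\varphi_{d\alpha}=\lambda\delta_*$. So $\widehat F(a(\alpha))=0$ by Lemma \ref{lem_pair} (2), and $\widehat F=FI$ for a unique $F$. By (1) and (3) of the same lemma,
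\begin{equation}\label{eq_two}
\ch'\widehat F(\omega,h)=\cw(\omega),\qquad\widehat F(0,k)=p(k).
\end{equation}

\emph{Surjectivity.} Given $x\in I\Z^n(E)$, use Lemma \ref{lem_deRham} to choose a closed $\omega$ with $\ch'(x)=\cw(\omega)=\varphi_\omega j_*$. Then $x=\langle\varphi_\omega,\chi\rangle$ for some $\chi$ by Lemma \ref{lem_pair} (4), and $\chi=\chi_h$ for some $h$ by Proposition \ref{prop_key}.

\emph{Injectivity.} Suppose that $\widehat F(\omega,h)=0$. By \eqref{eq_two} and Lemma \ref{lem_deRham}, $\omega=d\alpha$ for some $\alpha$. Then $(\omega,h)-a(\alpha)=(0,k)$, where $k$ is a bordism invariant with $p(k)=0$ in $I\Z^n(E)$. By \eqref{eq_exact} and Lemma \ref{lem_deRham}, $k=\cw(\beta)\bmod\Z$ for a closed form $\beta$. Hence $(\omega,h)=a(\alpha+\beta)$.

Thus $F$ is an isomorphism. By \eqref{eq_two} it identifies the top row of \eqref{diag_main} with the bottom row, which is exact by \eqref{eq_exact}.

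\emph{The axioms.} The identity $Ra=d$ and the exactness of \eqref{eq_axiom} at its last two groups hold by definition. The form $R(x)$ represents $\ch'(I(x))$ by \eqref{eq_two}. Finally, $a(\alpha)=0$ if and only if $\alpha$ is closed and $\cw(\alpha)$ is integer-valued. By \eqref{eq_exact} this means that the class of $\alpha$ is in the image of $\ch'$.

\emph{The Chern--Dold homomorphism.} Suppose that the groups $\Omega^G_n(\pt)$ are finitely generated. By \eqref{eq_exact}, the map $\ch'\colon(\IO)^n(\pt)\to N_G^n$ has finite kernel, and its image is a full lattice. So it identifies $(\IO)^\bullet(\pt)\otimes\R$ with $N_G^\bullet$. A map of spectra into a real Eilenberg--MacLane spectrum is determined by its effect on homotopy groups. Hence $\ch'$ is the Chern--Dold homomorphism.
\end{proof}

\subsection{The $S^1$-integration}

\begin{proof}[End of the proof of Theorem \ref{thm_main}]
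Let $(\omega,h)\in(\hIO)^{n+1}(S^1\times(X,Y))$, and let $Z$ be a complete family of $(n-1)$-cycles over $(X,Y)$. With the structures $g_{S^1}$ and the classifying maps pulled back from $Z$, the product $S^1\times Z$ is a family of $n$-cycles over $S^1\times(X,Y)$. Its sequence \eqref{eq_cofiber} is the smash product of $S^1_+$ with that of $Z$. Enlarge it to a complete family $Z'$. Then $\sigma$ gives a commutative square
\[
\xymatrix{
S^1\wedge A_Z\ar[r]^-{\id\wedge\delta}\ar[d]&S^1\wedge\Sigma E_Z\ar[d]\\
A_{Z'}\ar[r]^-{\delta}&\Sigma E_{Z'}
}
\]
whose map on horizontal fibers is $\sigma\wedge\id\colon S^1\wedge E\to S^1_+\wedge E$.

On homotopy groups, the left map sends $[W]$ to $[S^1\times W]$. The right map sends $[M,v]$ to $-[S^1\times M,\id\times v]$, where the sign comes from moving the circle past the suspension coordinate. By Fubini's theorem and \eqref{eq_int}, the compatible pair $(\varphi_\omega,\chi_h)$ therefore pulls back to the pair
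\[
\varphi_{\int\omega},\qquad[M,v]\mapsto\bigl({\textstyle\int}h\bigr)(M).
\]
This pair is again compatible, so Proposition \ref{prop_key} shows that $\int(\omega,h)$ belongs to $(\hIO)^n(X,Y)$. The naturality in Lemma \ref{lem_pair} now gives $\widehat F\int=\int\widehat F$, which is the compatibility with $I$.

Naturality of $\int$ and $R\int=\int R$ are clear from the definition. By \eqref{eq_int} and Fubini's theorem,
\[
{\textstyle\int}a(\alpha)=\bigl(-d{\textstyle\int}\alpha,\,-\cw({\textstyle\int}\alpha)\bmod\Z\bigr)=-a\bigl({\textstyle\int}\alpha\bigr),
\]
as required (Remark \ref{rem_sign}).

The two remaining identities hold for forms, so we check them on the second component. The cycle $(S^1\times M,g_{S^1},t\times f)$ has the lift $t\times v$. Its class in $\pi_nE_{Z'}$ is the image of $(t_*\sigma)\cdot[M,v]=-\sigma\cdot[M,v]$. Applying the homomorphism $\chi_h$ gives $\int(t\times\id)^*h=-\int h$.

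Lastly, let $(\omega',h')\in(\hIO)^{n+1}(X,Y)$. The cycle $(S^1\times M,g_{S^1},f\circ\pr_M)$ bounds $D^2\times M$. There the integrand defined by $\omega'$ is an $(n+1)$-form pulled back from $M$, so it vanishes. By \eqref{eq_compat}, $h'$ is zero on this cycle. Hence $\int\pr_X^*=0$, and the proof is complete.
\end{proof}

\end{document}
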